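\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ls}{\Lambda_{\mathrm{sph}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\title{Existence and asymptotic behavior of conformal metrics with constant $Q$-curvature when the Paneitz operator has non-trivial kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

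\begin{document}

\maketitle

\begin{abstract}
\noindent We study the constant $Q$-curvature equation
$$P_gu+Q_g=\mathrm{const}\cdot e^{nu}$$
on a closed manifold of even dimension $n\ge4$, allowing $P_g$ to have any kernel and any number of negative eigenvalues. Testing the equation against $\ker P_g$ gives a necessary sign condition, and Malchiodi asked in 2007 whether such a condition leads to existence. We prove that it is sufficient whenever the total $Q$-curvature $\Lambda$ is less than the value $\Ls$ of the round sphere. For $\Lambda>\Ls$ we show by examples that it is not sufficient, and that for non-resonant conformal classes it becomes sufficient once it holds with an explicit margin. This extends the theorems of Chang--Yang and Djadli--Malchiodi to operators with kernel. The proofs split a solution into a logarithmic potential and an element of the kernel, as is done for non-normal metrics on $\R^4$, and they also describe how solutions can blow up.
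\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of even dimension $n\ge4$. For $n=4$, writing $\Delta_g=\dv\nabla$, the $Q$-curvature \cite{BO} and the Paneitz operator \cite{P} are
$$Q_g=-\frac16\left(\Delta_gR_g-R_g^2+3|\mathrm{Ric}_g|^2\right),\qquad
P_gu=\Delta_g^2u-\dv\Big(\Big(\frac23R_g\,g-2\mathrm{Ric}_g\Big)du\Big).$$
Their counterparts in higher dimensions were constructed in \cite{B,GJMS}. In every case $P_g$ is self-adjoint, has leading part $(-\Delta_g)^{n/2}$ and vanishes on constants. For $g_u=e^{2u}g$ we have
$$P_{g_u}=e^{-nu}P_g,\qquad P_gu+Q_g=Q_{g_u}e^{nu}.$$
Denoting the volume element by $dx$, we set
$$\Lambda:=\int_MQ_g\,dx,\qquad \cK:=\ker P_g,\qquad d:=\dim\cK-1 .$$
These are conformal invariants, and so is $\int_M\psi Q_g\,dx$ for each $\psi\in\cK$. On the round sphere $\Lambda$ equals $\Ls:=(n-1)!\,|S^n|$.

The uniformization problem for $Q$-curvature asks for a conformal metric $g_u$ with $Q_{g_u}$ constant. After adding a constant to $u$, this is the equation
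\begin{equation}\label{eq}
P_gu+Q_g=\sgn(\Lambda)\,\Ls\,e^{nu}\quad\text{on }M .
\end{equation}
It is well understood when $d=0$. S.-Y. A. Chang and P. Yang \cite{CY} solved it for $P_g\ge0$ and $\Lambda<\Ls$, and Z. Djadli and A. Malchiodi \cite{DM} solved it whenever $\Lambda\notin\Ls\N$, where $\N=\{1,2,\dots\}$. These four-dimensional results were extended to higher dimensions in \cite{Br,Nd}. The underlying compactness theorems \cite{DR,Ma06,Mcc} also assume $d=0$, as does the work on the case $\Lambda\in\Ls\N$ (see e.g. \cite{LLL,NA}).

If $d\ge1$ there is an obstruction, studied by A. R. Gover \cite{Go} (see also the appendix of \cite{CGJP}). Multiplying \eqref{eq} by an element of $\cK$, we see that a solution can exist only if
\begin{equation}\label{nec}
\sgn\int_M\psi\,Q_g\,dx=\sgn\Lambda\qquad\text{for all }\psi\in\cK\text{ with }\psi\ge0,\ \psi\not\equiv0 .
\end{equation}
In \cite[Section 3]{Ma07} Malchiodi asked whether the theorem of \cite{DM} extends to a non-trivial kernel. One hypothesis which he proposed is that $\int_M\psi Q_g\,dx-\Lambda\max\psi$ have a constant sign on the non-constant elements of $\cK$. For $\Lambda\ne0$ this is the same as \eqref{nec}. The only general existence result for $d\ge1$ and $\Lambda\ne0$ that we know of is due to A. Fardoun and R. Regbaoui \cite{FR}, who treat $\Lambda<0$ by a flow, under a condition on the nodal domains of the elements of $\cK$.

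Below the spherical value we answer the question completely.

\begin{theorem}\label{T1}
Let $\Lambda<\Ls$. Then \eqref{eq} has a smooth solution if and only if \eqref{nec} holds.
\end{theorem}

In dimension four $\Lambda=8\pi^2\chi(M)-\frac14\int_M|W_g|^2dx$. Together with the signature formula, this shows that Theorem \ref{T1} decides the problem for every conformal class on $T^4$, $\mathbb{CP}^2$ or a $K3$ surface, and for every non-round class on $S^4$.

Above the spherical value the kernel creates new resonances.

\begin{definition}[Resonant and non-resonant classes]\label{res}
Let $\Lambda>0$. The conformal class of $g$ is resonant if $\Lambda\in\Ls\N$, or if there are a non-constant $\varphi\in\cK$, critical points $x_1,\dots,x_N$ of $\varphi$ ($N\ge0$, repetitions allowed) and a measure $\sigma\ge0$ supported in $\{\varphi=\max\varphi\}$ such that
\begin{equation}\label{wall}
\int_M\psi\,Q_g\,dx=\Ls\sum_{i=1}^N\psi(x_i)+\int_M\psi\,d\sigma\qquad\text{for all }\psi\in\cK .
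\end{equation}
Otherwise the class is non-resonant.
\end{definition}

Condition \eqref{wall} is exceptional. The linear functionals on $\cK$ with value $\Lambda$ at $1$ form an affine space of dimension $d$, and those given by the right-hand side of \eqref{wall} form a closed null subset of it. Indeed, by Carath\'eodory's theorem we may take $\sigma=\sum_{l=0}^ds_l\delta_{y_l}$. The functional is then a critical value of a smooth map of the variables $x_i,y_l,s_l$, where $\sum s_l=\Lambda-N\Ls$, and Sard's theorem applies.

Set $\cS:=\{\psi\in\cK:\min\psi=0,\ \max\psi=1\}$. For $\Lambda>0$, condition \eqref{nec} says that $\int_M\psi Q_g\,dx<\Lambda$ on $\cS$. Our main result is the following.

\begin{theorem}\label{T2}
Let $d\ge1$ and $k\Ls<\Lambda<(k+1)\Ls$ with $k\in\N$, and assume that
\begin{equation}\label{suf}
\int_M\psi\,Q_g\,dx<(k-d+1)\,\Ls\qquad\text{for all }\psi\in\cS .
\end{equation}
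Then \eqref{eq} has a smooth solution in each of the following cases:
\begin{itemize}
\item[(a)] the conformal class is non-resonant;
\item[(b)] $d=1$, and both elements of $\cS$ are Morse functions with a single global maximum point.
\end{itemize}
\end{theorem}

The bound in \eqref{suf} differs from the necessary one by less than $d\,\Ls$, however large $\Lambda$ is. The role of Definition \ref{res} is explained by the following description of blow-up.

\begin{theorem}\label{T3}
Let $\Lambda>0$, and let $u_j$ be smooth solutions to $P_gu_j+Q_j=\Ls e^{nu_j}$, where $Q_j\to Q_g$ uniformly. Up to a subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $u_j$ is uniformly bounded;
\item[(ii)] $\Lambda=N\Ls$ with $N\in\N$, and $e^{nu_j}dx\rightharpoonup\sum_{i=1}^N\delta_{x_i}$;
\item[(iii)] there are $A_j\to+\infty$, $c_j\in\R$ and a non-constant $\varphi\in\cK$ such that $(nu_j-c_j)/A_j\to\varphi$ in $L^1(M)$ and
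$$\Ls\,e^{nu_j}dx\rightharpoonup\Ls\sum_{i=1}^N\delta_{x_i}+\sigma,$$
with $x_i$ and $\sigma$ as in Definition \ref{res}.
\end{itemize}
In particular, in a non-resonant class the solutions to \eqref{eq} form a compact subset of $C^\infty(M)$.
\end{theorem}

Finally, some margin in \eqref{suf} is needed: the sign condition alone does not give existence above $\Ls$.

\begin{theorem}\label{T4}
For every open interval $I\subset(16\pi^2,\infty)$ there is a closed four-manifold $(M,g)$ with $\Lambda\in I$, $P_g\ge0$ and $d=1$, whose conformal class is non-resonant, satisfies \eqref{nec}, and contains no metric of constant $Q$-curvature.
\end{theorem}

Our starting point comes from the Euclidean problem, where a kernel is always present. C. Bernardini \cite{Be}, building on \cite{Lin,Mclass}, studies non-normal metrics on $\R^4$ by writing the conformal factor as a logarithmic potential plus a polynomial. Finiteness of the total curvature bounds the polynomial from above, and solutions are found by moving its exponential into the prescribed curvature. We do the same with an element $\psi$ of $\cK$ in place of the polynomial. The difference is that $\psi$ is now an unknown Lagrange multiplier, and may diverge. A quantitative upper bound for $\psi$ (Lemma \ref{basic}) shows that, away from its maximum set, concentration takes place at scales too small to feel $\nabla\psi$, and this gives Theorem \ref{T3}. Related alternatives on Euclidean domains are in \cite{ARS,Mcc,HM}. The mechanism behind Theorem \ref{T4} is the Pohozaev inequality by which Lin \cite{Lin} bounded the volume of non-normal solutions.

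For Theorem \ref{T2} we use a min-max argument over configurations of $k$ points, in the tradition of \cite{BC,DM}, and Struwe's monotonicity method \cite{St}. The scheme of \cite{DM} does not apply as it stands. The volume measure has to satisfy $d$ linear constraints, which exclude some configurations and prevent us from assuming that all of the volume concentrates. We link the configurations which satisfy the constraints with a $d$-dimensional family whose boundary violates them (Proposition \ref{link}).\\

\textbf{Open problem} For $\Lambda\ge\Ls$ our results do not give a necessary and sufficient condition. Which non-resonant classes satisfying \eqref{nec} but not \eqref{suf} contain a solution? In particular, must the margin grow with $d$?


\section{The integral equation}

We write $|x-y|$ for the geodesic distance, and $C$ for positive constants whose value is irrelevant. Let $G/(n\Ls)$ be the integral kernel of the operator which inverts $P_g$ on $\cK^\perp$ and vanishes on $\cK$. The function $G$ is symmetric and smooth off the diagonal. We put $G\mu(x):=\int_MG(x,y)\,d\mu(y)$.

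\begin{lemma}\label{green}
Near the diagonal $G(x,y)=2n\log\frac1{|x-y|}+H(x,y)$, with $|H|+|\nabla_xH|\le C$.
\end{lemma}

\proof
Extend $\log\frac1{|x-y|}$ smoothly away from the diagonal, so that $H$ is defined on $M\times M$. By self-adjointness $P_g-(-\Delta_g)^{n/2}$ has order at most $n-2$. On $\R^n$ we have $(-\Delta)^{n/2}\log\frac1{|x|}=\frac{\Ls}2\delta_0$. Computing in normal coordinates at $y$, we get $P_gH(\cdot,y)=O(|x-y|^{2-n})$. The projection of $H(\cdot,y)$ on $\cK$ is bounded. Hence $H(\cdot,y)$ is bounded in $W^{n,p}$ for all $1<p<\frac n{n-2}$, and so in $C^1$.
\endproof

Assume $\Lambda\neq0$, and define
$$\ell(\psi):=\frac{\sgn\Lambda}{\Ls}\int_M\psi\,Q_g\,dx,\qquad \rho:=\ell(1)=\frac{|\Lambda|}{\Ls},\qquad f_0:=-\frac1{\Ls}\,G(Q_g\,dx)\in C^\infty(M),$$
$$\cM:=\Big\{\text{measures }\mu\ge0\ :\ \int_M\psi\,d\mu=\ell(\psi)\ \text{ for all }\psi\in\cK\Big\}.$$
We shall work with the equation
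\begin{equation}\label{int}
w=\lambda\,G\mu+f+\psi,\qquad \mu=e^wdx,\qquad \psi\in\cK .
\end{equation}
By the Fredholm alternative, $u$ solves \eqref{eq} if and only if $w=nu$ satisfies \eqref{int} with $\lambda=\sgn\Lambda$, $f=f_0$ and $\mu\in\cM$. If $f$ is smooth, every solution to \eqref{int} with $e^w\in L^2$ is smooth.

Let $H_+$ and $H_-$ be the closed subspaces of $H^{n/2}(M)$ spanned by the eigenfunctions of $P_g$ with positive and negative eigenvalue, with the norm $\|v\|^2:=|\langle P_gv,v\rangle|/(n\Ls)$. The space $H_-$ is finite dimensional. Accordingly $G=G_+-G_-$, where $G_-$ is smooth. If $\mu$ has density in $L^2$, then $G_\pm\mu$ represents the functional $v\mapsto\int v\,d\mu$ on $H_\pm$.

\begin{lemma}\label{mult}
Assume \eqref{nec}, and let $q\in L^1(M)$ be positive. Then the function
$$(z,\psi)\mapsto\int_Mq\,e^{z+\psi}dx+\frac12\|z\|^2-\ell(\psi)$$
has a unique minimum point on $H_-\times\cK$, which depends smoothly on $q\in L^1$. At this point $\mu:=qe^{z+\psi}dx$ lies in $\cM$ and $z=-G_-\mu$. Except for the last identity, the same is true if we fix $z=0$ and minimize over $\cK$.
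\end{lemma}

\proof
The function is smooth and has positive definite Hessian. It tends to $+\infty$ along the ray through any $(z,\psi)\ne0$. This is clear if $z\ne0$, and also if $z=0$ and $\max\psi>0$. If $z=0$ and $\psi\le0$, then $-\ell(\psi)>0$ by \eqref{nec}. Being convex, the function is therefore coercive. The other claims follow from the Euler--Lagrange equations and the implicit function theorem.
\endproof


\section{Asymptotic behavior}

Throughout this section $w\in C^1(M)$ satisfies \eqref{int} with $|\lambda|\le1$. Constants depend only on $(M,g)$ and on bounds for $\mu(M)$ and $\|f\|_{C^1}$. All radii are smaller than a fixed small number.

The first part of the next lemma corresponds to the upper bound for the polynomial in \cite{Be}. The second is the estimate of Brezis and Merle \cite{BM}.

\begin{lemma}\label{basic}
We have $\max\psi\le C\log(2+\osc\psi)$. Moreover, if $\mu(B_{2r}(x))\le\frac18$, then
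\begin{equation}\label{bm}
\int_{B_r(x)}e^{2\lambda G\mu}\,dy\le Cr^{-C}.
\end{equation}
\end{lemma}

\proof
Since $\cK$ is finite dimensional, $|\nabla\psi|\le C\osc\psi$. So $\psi\ge\max\psi-C$ on a ball $B$ whose radius $r$ is comparable to $(2+\osc\psi)^{-1}$. The mean of $|G\mu|$ over $B$ is at most $C\log\frac1r$, and the mean of $e^w$ is at most $Cr^{-n}$. Jensen's inequality gives the first claim.

For the second, let $\mu'$ be the restriction of $\mu$ to $B_{2r}(x)$. For $y\in B_r(x)$, Lemma \ref{green} and Jensen's inequality give
$$e^{2\lambda G\mu(y)}\le Cr^{-C}\exp\Big(4n\int\log\frac1{|y-y'|}\,d\mu'(y')\Big)\le Cr^{-C}\int|y-y'|^{-n/2}\,\frac{d\mu'(y')}{\mu'(M)} .$$
We integrate in $y$.
\endproof

\subsection{A Pohozaev-type estimate}

Fix a smooth function $\eta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}\label{poh}
We have
\begin{equation}\label{grad}
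\int_M|\nabla\psi|^2d\mu\le C\osc\psi .
\end{equation}
Moreover, let $R\ge4r$, let $X=\eta(|x|/r)\,x$ in normal coordinates at a point $x_0$, and let $a=\mu(B_r(x_0))$. Then
\begin{equation}\label{loc}
\Big|\,n(a-\lambda a^2)+\int_MX\cdot\nabla\psi\,d\mu\,\Big|\le C\Big(\frac rR+\mu\big(B_R(x_0)\setminus B_r(x_0)\big)\Big).
\end{equation}
\end{lemma}

\proof
For a smooth vector field $X$ put $G_X(x,y):=X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG$. From $\int\dv(e^wX)\,dx=0$ and the symmetry of $G$ we obtain
\begin{equation}\label{id}
\int_M\big(\dv X+X\cdot\nabla f+X\cdot\nabla\psi\big)\,d\mu+\frac\lambda2\iint G_X\,d\mu\,d\mu=0 .
\end{equation}
If $x,y$ are close and $\gamma$ is the unit speed geodesic joining them, Lemma \ref{green} and the first variation of length give
$$G_X(x,y)=-\frac{2n}{|x-y|}\int_\gamma\langle\nabla_{\dot\gamma}X,\dot\gamma\rangle+O(\|X\|_{L^\infty}).$$
Hence $|G_X|\le C\|X\|_{C^1}$ everywhere, and the choice $X=\nabla\psi$ gives \eqref{grad}.

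For the second field we have $\|X\|_{C^1}\le C$ and $|X|\le Cr$. On $B_r$ we have $\dv X=n+O(r)$, and on $B_r\times B_r$ we have $G_X=-2n+O(r)$. If $x\in B_r$ and $y\notin B_R$, then $|G_X|\le Cr/R$. If both points lie outside $B_R$, then $G_X=0$. The remaining contributions of $\dv X$ and $G_X$ to \eqref{id} are $O(\mu(B_R\setminus B_r))$.
\endproof

\begin{prop}\label{blow}
Let $w_j=\lambda_jG\mu_j+f_j+\psi_j$ be solutions to \eqref{int} with $|\lambda_j|\le1$, $\lambda_j\to\lambda$, $\|f_j\|_{C^1}\le C$ and $\mu_j\rightharpoonup\mu\ne0$. Put $A_j:=\osc\psi_j$. Up to a subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $w_j$ is uniformly bounded;
\item[(ii)] $\lambda>0$ and $\mu=\lambda^{-1}\sum_{i=1}^N\delta_{x_i}$;
\item[(iii)] $A_j\to\infty$, the functions $\varphi_j:=(\psi_j-\max\psi_j)/A_j$ converge to some $\varphi\in\cK$, and
$$\mu=\sum_{i=1}^N\lambda^{-1}\delta_{x_i}+\sigma .$$
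Here $\sigma\ge0$ is supported in $\{\varphi=0\}$, the $x_i$ are critical points of $\varphi$ in $\{\varphi<0\}$, not necessarily distinct, and $N=0$ if $\lambda\le0$. For every compact $K\subset\{\varphi<0\}$ with no $x_i$ on its boundary,
\begin{equation}\label{rate}
\mu_j(K)=\sum_{i\,:\,x_i\in K}\lambda_j^{-1}+O(A_j^{-2}).
\end{equation}
\end{itemize}
\end{prop}

\proof
\textbf{Step 1. Bounded $A_j$.} By Lemma \ref{basic} we have $\psi_j\le C$. If $\mu$ has no atoms, then \eqref{bm} bounds $e^{w_j}$ in $L^2$, so $G\mu_j$ is uniformly bounded. Since $\mu\ne0$, the functions $\psi_j$ are also bounded below, and (i) holds.

Suppose that $\mu$ has an atom of mass $a>0$ at $x_0$. In \eqref{loc} we let $j\to\infty$, then $r\to0$, then $R\to0$, and find $\lambda a=1$. Thus $e^{\lambda G\mu}\ge C^{-1}|x-x_0|^{-2n}$, which is not integrable. Since $\liminf G\mu_j\ge G\mu$, Fatou's lemma gives $\int e^{\lambda_jG\mu_j}dx\to\infty$, and so $\psi_j\to-\infty$ uniformly. By \eqref{bm}, $\mu$ vanishes away from its finitely many atoms, and (ii) holds.

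\textbf{Step 2. Unbounded $A_j$.} We may assume $A:=A_j\to\infty$ and $\varphi_j\to\varphi$. By \eqref{grad}, $\mu$ is supported in the critical set of $\varphi$. Let $K\subset\{\varphi<0\}$ be compact, with no atom of $\mu$ on its boundary. By Lemma \ref{basic} there is $\theta>0$ such that
\begin{equation}\label{neg}
\psi_j\le-\theta A\quad\text{on }K,\text{ for large }j .
\end{equation}
Let $N_0:=8\sup_j\mu_j(M)$ and $r_0:=A^{-2N_0-4}$. Call $x\in K$ heavy if $\mu_j(B_{2r_0}(x))>\frac18$. The other points of $K$ are covered by $O(r_0^{-n})$ balls of radius $r_0$ on which \eqref{bm} holds. By \eqref{neg} their total $\mu_j$-measure is at most $Ce^{-\theta A}A^C=O(A^{-2})$.

The heavy points are covered by at most $N_0$ balls of radius $r=4r_0$ with heavy centers. As long as two centers are closer than $2A^2r$, we discard one of them and replace $r$ by $3A^2r$. We end with a cover by balls of radius $r\le A^{-3}$ whose centers are at least $2A^2r$ apart. The centers can accumulate only at atoms of $\mu$, which are interior points of $K$. So, with $R=A^2r$, each annulus $B_R\setminus B_r$ lies in $K$ and contains no heavy point. In \eqref{loc} we now have
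$$\frac rR=A^{-2},\qquad \mu_j(B_R\setminus B_r)=O(A^{-2}),\qquad |X\cdot\nabla\psi_j|\le CrA=O(A^{-2}).$$
The mass $a>\frac18$ of each ball therefore satisfies $\lambda_ja=1+O(A^{-2})$.

Thus, up to a measure of mass $O(A^{-2})$, the restriction of $\mu_j$ to $K$ is carried by boundedly many shrinking balls of mass $\lambda_j^{-1}+O(A^{-2})$, and there are none if $\lambda\le0$. Such sets $K$ exhaust $\{\varphi<0\}$, so (iii) follows.
\endproof

\begin{obs}\label{vary}
Let $g_j\to g$ smoothly, with $\dim\ker P_{g_j}=\dim\ker P_g$. Then the kernels converge and the non-zero eigenvalues stay away from $0$, so the constants in Lemmas \ref{green}, \ref{basic} and \ref{poh} are uniform in $j$. Hence Proposition \ref{blow} also holds when $w_j$ solves \eqref{int} for the metric $g_j$.
\end{obs}

\proof[Proof of Theorem \ref{T3}]
Apply Proposition \ref{blow} with $w_j=nu_j$, $\lambda_j=1$ and $f_j=-\Ls^{-1}G(Q_jdx)$. The potentials $G\mu_j$ are bounded in $L^1$, and the limit measure lies in $\cM$, which gives \eqref{wall} in case (iii). The last claim follows from elliptic estimates.
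\endproof

\proof[Proof of Theorem \ref{T1}]
Assume \eqref{nec}. If $\Lambda=0$, then $Q_g\perp\cK$ and the equation is linear and solvable. Let $\Lambda\ne0$. For $v\in C^0(M)$ let $\psi_v$ be given by Lemma \ref{mult} with $q=e^{v+f_0}$ and $z=0$. If $v$ stays in a bounded set, the functions minimized there are uniformly coercive, so $\psi_v$ is bounded. Hence
$$T(v):=\sgn(\Lambda)\,G\big(e^{v+f_0+\psi_v}dx\big)$$
is a continuous compact map of $C^0(M)$ into itself, and its fixed points give solutions to \eqref{eq}.

If $v=tT(v)$ with $t\in[0,1]$, then $w=v+f_0+\psi_v$ solves \eqref{int} with $\lambda=t\sgn\Lambda$ and $\mu\in\cM$. For any sequence of such solutions the limit $\lambda$ satisfies $\lambda\rho<1$. So case (ii) of Proposition \ref{blow} is impossible, and in case (iii) we would have $N=0$ and $\ell(\varphi)=0$, against \eqref{nec}. These solutions are therefore uniformly bounded, and the Leray--Schauder theorem gives a fixed point.
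\endproof


\section{Proof of Theorem \ref{T2}}

Now $k<\rho<k+1$, and \eqref{suf} says that $\ell<k-d+1$ on the compact set $\cS$. Since $\cS$ is invariant under $\psi\mapsto1-\psi$, this implies $k\ge d$ and \eqref{nec}. Fix $\tau\in(0,1)$ such that
\begin{equation}\label{tau}
(k+1)\tau>\rho,\qquad (k-d+1)\tau^2>\max_{\cS}\ell .
\end{equation}
Let $D$ be the closed unit ball of $\cK_0:=\ker\ell\cong\R^d$ for some scalar product. For $s\in\partial D$ put $\hat s:=(s-\min s)/\osc s\in\cS$.

A maximum point of $s$ cannot in general be chosen continuously in $s$. We can, however, move $k$ points so that at most $d-1$ of them are away from the top at any time. The covering used for this is that of Kolmogorov and Ostrand \cite{Os}.

\begin{lemma}\label{sel}
There are $R>0$ and continuous maps $y_1,\dots,y_k:D\to M$, whose images are more than $4R$ apart, such that for every $s\in\partial D$ we have $\hat s>\tau$ on $B_R(y_i(s))$ for at least $k-d+1$ indices $i$.
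\end{lemma}

\proof
Identify $\partial D$ with the boundary of $[0,1]^d$, and let $h$ be a large integer. Let $F_i$ be the set of points of $\partial D$ all of whose coordinates $s_l$ satisfy
$$\mathrm{dist}\Big(hs_l-\frac i{k+1},\,\mathbb Z\Big)\ge\frac1{4(k+1)} .$$
A coordinate violates this for at most one $i\in\{1,\dots,k\}$, and for none if it equals $0$ or $1$. So each $s\in\partial D$ lies in at least $k-d+1$ of the $F_i$.

Each $F_i$ is a finite disjoint union of closed sets $E$ of diameter $O(1/h)$. If $h$ is large, for each $E$ there is a point $p_{i,E}$ with $\hat s(p_{i,E})>\tau$ for all $s\in E$, and we can take all these points distinct. Choose pairwise disjoint embedded arcs $T_1,\dots,T_k$ in $M$ such that $T_i$ contains the points $p_{i,E}$. Set $y_i=p_{i,E}$ on $E$, and extend it to a map $D\to T_i$ by Tietze's theorem. Then every sufficiently small $R$ works.
\endproof

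We take $R$ so small that normal coordinates on balls of radius $R$ are $\frac54$-bi-Lipschitz, and set $r:=R/20$. For a measure $\mu\ge0$ of mass at most $\rho$ define
$$\mu^\sharp(x):=\Big(\int_M\eta\Big(\frac{|x-y|}r\Big)d\mu(y)-\tau\Big)^+ .$$
Let $\cH$ be the set of such measures with $\int\mu^\sharp d\mu>0$, endowed with the weak topology. It contains all those which give mass larger than $\tau$ to some ball of radius $r/2$.

Let $Y$ be the space of unordered $k$-tuples $\zeta=[(t_i,x_i)]_{i=1}^k$ with $x_i\in M$, $t_i\in[0,1]$ and $\max t_i=1$, where $x_i$ is forgotten if $t_i=0$. This is the symmetric join of $k$ copies of $M$ (see \cite{KK}), a finite polyhedron of dimension $m:=(n+1)k-1$. It is a manifold wherever the $t_i$ are positive and the $x_i$ are distinct, and the rest of $Y$ has codimension at least $n$. Hence $Y$ has a fundamental class with $\mathbb Z_2$ coefficients.

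Fix $t_*\in(k/\rho,1)$, and let $U_B$ denote the normalized volume measure of a set $B$. For $L>0$ define
\begin{equation}\label{test}
\mu_\zeta:=\frac\rho k\sum_{i=1}^k\Big(t_i\,U_{B_{\e_i}(x_i)}+(1-t_i)\,U_M\Big),\qquad \e_i:=\frac r2\,e^{-L(t_i-t_*)^+}.
\end{equation}
This measure lies in $\cH$, has mass $\rho$, and its density depends continuously on $\zeta$ in $L^2$. Put
$$Z:=\{\zeta\in Y:\mu_\zeta\in\cM\}.$$

\begin{prop}\label{link}
For every $L>0$ the compact set $Z$ is non-empty, and the map $Z\ni\zeta\mapsto\mu_\zeta$ is not homotopic to a constant in $\cH\cap\cM$.
\end{prop}

\proof
\textbf{Step 1. A map to a sphere.} Choose orthonormal frames at $y_i(s)$ depending continuously on $s\in D$. For $(\mu,s)\in\cH\times D$ put
$$m_i:=\int\big(R-|x-y_i(s)|\big)^+\mu^\sharp\,d\mu,\qquad b_i:=\frac1{m_i}\int\exp_{y_i(s)}^{-1}(x)\,\big(R-|x-y_i(s)|\big)^+\mu^\sharp\,d\mu\in\R^n .$$
Let $\mathcal O$ be the open set where $m_i>0$ and $|b_i|<R/2$ for all $i$. Define $F:\cH\times D\to S^m=\R^m\cup\{\infty\}$ by
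$$F:=\bigg(\Big(\log\frac{m_i}{m_k}\Big)_{i<k},\ \Big(\frac{b_i}{R/2-|b_i|}\Big)_{i\le k}\bigg)\ \text{ on }\mathcal O,\qquad F:=\infty\ \text{ elsewhere}.$$
Let $(\mu,s)\in\mathcal O$ and $W:=\{\mu^\sharp>0\}$, and pick $q_i\in W\cap B_R(y_i(s))$. Every $x\in W$ has $\mu(B_{2r}(x))>\tau$, so \eqref{tau} gives $W\subset\bigcup_iB_{4r}(q_i)$. It follows that $|q_i-y_i(s)|<R/2+5r$, and hence
\begin{equation}\label{O}
\sum_im_i\ge r\int\mu^\sharp d\mu,\qquad \mu\big(B_R(y_i(s))\big)>\tau\quad\text{for all }i .
\end{equation}
By the first inequality, the $m_i$ cannot all vanish at a boundary point of $\mathcal O$. So $F\to\infty$ there, and $F$ is continuous. If $s\in\partial D$, the second inequality, Lemma \ref{sel} and \eqref{tau} give $\int\hat s\,d\mu>\ell(\hat s)$. Therefore
\begin{equation}\label{out}
s\in\partial D,\quad \mu(M)=\rho,\quad F(\mu,s)\ne\infty\qquad\Longrightarrow\qquad\int_Ms\,d\mu>0 .
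\end{equation}
In particular $F=\infty$ on $(\cH\cap\cM)\times\partial D$.

\textbf{Step 2. A degree computation.} Define $\Theta:Y\to\cK_0$ by $\langle\Theta(\zeta),s\rangle=\int s\,d\mu_\zeta$, so that $Z=\Theta^{-1}(0)$. Consider
$$\mathcal F:Y\times D\to\R^{m+d}\cup\{\infty\},\qquad\mathcal F(\zeta,s):=\big(F(\mu_\zeta,s),\Theta(\zeta)\big),$$
with $\mathcal F=\infty$ where $F=\infty$. By \eqref{out} it has no zero on $Y\times\partial D$, so its degree modulo $2$ at $0$ is defined. Again by \eqref{out}, the linear homotopy from $\Theta(\zeta)$ to $s$ creates no zero on $Y\times\partial D$. After that, any homotopy of the first component is admissible. We contract $s$ to $0$ in it, shrink the radii in \eqref{test} to zero and remove the terms containing $U_M$, staying in $\cH$. So $\mathcal F$ has the same degree as
$$(\zeta,s)\mapsto\big(F_0(\zeta),s\big),\qquad F_0(\zeta):=F\Big(\frac\rho k\sum_it_i\delta_{x_i},\,0\Big).$$
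If $F_0(\zeta)\ne\infty$, each ball $B_R(y_i(0))$ contains exactly one of the points, say $x_i$, and
$$b_i=\exp^{-1}_{y_i(0)}(x_i),\qquad m_i=(R-|b_i|)\,\frac{\rho t_i}k\Big(\frac{\rho t_i}k-\tau\Big)>0 .$$
Since $\max t_i=1$, the value $F_0(\zeta)$ determines $\zeta$. Thus $F_0$ is injective on $F_0^{-1}(\R^m)$, which is an open subset of the manifold part of $Y$, and it vanishes at $[(1,y_i(0))]_i$. By invariance of domain the degree is $1$. In particular $Z\ne\emptyset$.

\textbf{Step 3.} Suppose that $\zeta\mapsto\mu_\zeta$ is homotopic in $\cH\cap\cM$ to a constant $\mu_*$. Composing with $F$, we deform $F(\mu_\zeta,s)$ on $Z\times D$ to $F(\mu_*,s)$, keeping the value $\infty$ on $Z\times\partial D$. As $d<m$, we can continue in the same way to the constant $\infty$. By Borsuk's homotopy extension theorem this extends to a homotopy $F^t:Y\times D\to S^m$ starting at $F(\mu_\zeta,s)$. The zeros of $(F^t,\Theta)$ lie in $Z\times D$. So there are none on $Y\times\partial D$, and none at all at the final time. This contradicts Step 2.
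\endproof

We now eliminate the kernel and the negative eigenspaces together, by a saddle point reduction (cf. \cite{Am}). For $v\in H_+$, let $\Phi(v)$ be the minimum value in Lemma \ref{mult} with $q=e^{v+f_0}$, and let $z_v$, $\psi_v$ and $\mu_v\in\cM$ be the corresponding objects. The functions $z_v=-G_-\mu_v$ are bounded in $C^1$ independently of $v$. For $\lambda\in(\frac12,1]$ we set
$$J_\lambda(v):=\frac1{2\lambda}\|v\|^2-\Phi(v).$$
The Adams--Fontana inequality \cite{Fo} gives
\begin{equation}\label{af}
\log\int_Me^v\,dx\le C(1+\|v\|^2),\qquad v\in H_+ .
\end{equation}
Consequently $v\mapsto e^v$ is smooth from $H_+$ to $L^2$, and takes weakly convergent sequences to strongly convergent ones. So $J_\lambda$ is smooth, and $\nabla\Phi(v)=G_+\mu_v$ is a compact map. If $v$ is a critical point of $J_\lambda$, then $w=v+f_0+z_v+\psi_v$ solves \eqref{int} with
\begin{equation}\label{crit}
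\mu=\mu_v\in\cM,\qquad f=f_0+(\lambda-1)G_-\mu_v .
\end{equation}
To estimate $J_\lambda$ we use the duality between the exponential and the entropy, as in \cite{CL}. For $\mu=p\,dx\in\cM$ with $p\in L^2$, let
$$I_\lambda(v,\mu):=\frac1{2\lambda}\|v\|^2-\int_Mv\,d\mu+\int_Mp\log p\,dx .$$

\begin{lemma}\label{est}
There are $\lambda_0<1$ and $C_0,c>0$, independent of $L$, such that for $\lambda\in[\lambda_0,1]$ and all $v,\mu$ as above:
\begin{itemize}
\item[(i)] $I_\lambda(v,\mu_v)-C_0\le J_\lambda(v)\le I_\lambda(v,\mu)+C_0$;
\item[(ii)] if $I_\lambda(v,\mu)<-C_0$, then $\mu\in\cH$;
\item[(iii)] if $\zeta\in Z$ and $v_\zeta:=G_+\mu_\zeta$, then $I_\lambda(v_\zeta,\mu_\zeta)\le C_0-cL$.
\end{itemize}
\end{lemma}

\proof
(i) Both $J_\lambda(v)$ and $I_\lambda(v,\mu_v)$ are equal to $\frac1{2\lambda}\|v\|^2+\ell(\psi_v)+O(1)$. Integrating $p(w-\log p)\le e^w$ with $w=v+f_0+z_v+\psi_v$, we get $\ell(\psi_v)\le\int p\log p\,dx-\int v\,d\mu+C$.

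(ii) Minimizing in $v$ and using Lemma \ref{green}, we find
$$I_\lambda(v,\mu)\ge\int p\log p\,dx-\frac12\|G_+\mu\|^2\ge\int p\log^+p\,dx-n\iint_{|x-y|<r/2}\log\frac1{|x-y|}\,d\mu\,d\mu-C .$$
Suppose $\mu\notin\cH$, so that every ball of radius $r/2$ has mass at most $\tau$. By Young's inequality,
$$n\tau\,p(y)\log\frac1{|x-y|}\le p(y)\log^+p(y)+|x-y|^{-n\tau}.$$
We integrate this over $\{|x-y|<r/2\}$ against $d\mu(x)\,dy$. The right-hand side contributes at most $\tau\int p\log^+p\,dx+C$. Hence $I_\lambda(v,\mu)\ge-C$.

(iii) Put $a_i=\rho t_i/k$ and $l_i=L(t_i-t_*)^+$. By convexity of $p\log p$, the entropy of $\mu_\zeta$ is at most $n\sum a_il_i+C$. Since $G_+$ is bounded below, $\|v_\zeta\|^2=\int v_\zeta\,d\mu_\zeta\ge2n\sum a_i^2l_i-C$. Thus
$$I_\lambda(v_\zeta,\mu_\zeta)\le n\sum_ia_il_i\Big(1-\Big(2-\frac1\lambda\Big)a_i\Big)+C .$$
Choose $\lambda_0<1$ with $(2-1/\lambda_0)\rho t_*/k>1$. Then every term of the sum is non-positive, and a term with $t_i=1$ is at most $-cL$.
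\endproof

\proof[Proof of Theorem \ref{T2}]
\textbf{Step 1. Min-max.} Fix $L$ with $cL>5C_0+2$. Let $\Gamma$ be the set of continuous maps $\gamma:Z\times[0,1]\to H_+$ such that $\gamma(\zeta,0)=v_\zeta$ and $\gamma(\cdot,1)$ is constant. Define
$$\mathfrak c(\lambda):=\inf_{\gamma\in\Gamma}\max J_\lambda\circ\gamma,\qquad\lambda\in[\lambda_0,1].$$
Since $I_\lambda$ is convex in $\mu$, Lemma \ref{est} shows that the segment from $\mu_\zeta$ to $\mu_{v_\zeta}$ lies in $\cH\cap\cM$. If $\max J_\lambda\circ\gamma<-2C_0$, then all the measures $\mu_{\gamma(\zeta,t)}$ lie there as well, contradicting Proposition \ref{link}. Therefore
$$\mathfrak c(\lambda)\ge-2C_0>\max_{\zeta\in Z}J_\lambda(v_\zeta)+2 .$$

\textbf{Step 2. Critical points for almost every $\lambda$.} We argue as in \cite{St}. The function $\mathfrak c$ is finite and non-increasing. Let $\lambda\in(\lambda_0,1)$ be a point where it is differentiable, and put $B:=|\mathfrak c'(\lambda)|+3$. For small $\delta>0$ choose $\gamma\in\Gamma$ with
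$$\max J_{\lambda-\delta}\circ\gamma\le\mathfrak c(\lambda)+(B-1)\delta .$$
Since $J_{\lambda-\delta}(v)-J_\lambda(v)\ge\frac\delta2\|v\|^2$, every $v$ in the image of $\gamma$ with $J_\lambda(v)\ge\mathfrak c(\lambda)-\delta$ satisfies $\|v\|^2\le2B$.

Suppose that $J_\lambda$ has no critical point with $\|v\|^2\le3B$. By the compactness of $\nabla\Phi$, the norm of $\nabla J_\lambda$ has a positive lower bound on this ball. For small $\delta$ the normalized negative gradient flow, cut off so as to fix $\{J_\lambda\le\mathfrak c(\lambda)-1\}$, then turns $\gamma$ into an element of $\Gamma$ lying strictly below $\mathfrak c(\lambda)$. This is impossible, so such a critical point exists. As $\mathfrak c'$ is integrable, we obtain $\lambda_j\uparrow1$ and critical points $v_j$ of $J_{\lambda_j}$ with
\begin{equation}\label{ent}
(1-\lambda_j)\|v_j\|^2\to0 .
\end{equation}

\textbf{Step 3. Case (a).} Apply Proposition \ref{blow} to the corresponding solutions \eqref{crit}. The limit measure $\mu$ lies in $\cM$. Alternative (ii) is excluded because $\rho\notin\N$, and (iii) is excluded by non-resonance. So the $w_j$ are bounded, and by elliptic estimates a subsequence of $w_j/n$ converges to a solution to \eqref{eq}.

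\textbf{Step 4. Case (b).} We only have to exclude (iii). As $d=1$, we may assume $\varphi_j=\varphi$. Since $\ell(\varphi)<0$, the measure $\mu$ has an atom in $\{\varphi<0\}$. By \eqref{neg}, $\int e^{v_j}dx\ge C^{-1}e^{\theta A_j}$. So \eqref{af} and \eqref{ent} give
\begin{equation}\label{slow}
(1-\lambda_j)A_j\to0 .
\end{equation}
Let $p_0,p_1,\dots$ be the distinct critical points of $\varphi$, where $p_0$ is the maximum point, and let $a_l:=\mu(\{p_l\})$. Then $a_l$ is an integer for $l\ne0$, while $a_0$ is not, and $\ell(\varphi)=\sum a_l\varphi(p_l)$.

We apply \eqref{loc} at $p_l$, with a fixed outer radius and a small inner radius $\e$. On $B_\e(p_l)$ we have $X\cdot\nabla\varphi=2(\varphi-\varphi(p_l))+O(\e|\nabla\varphi|^2)$. Using \eqref{grad} and \eqref{rate}, we get
$$2A_j\int_{B_\e(p_l)}\big(\varphi-\varphi(p_l)\big)\,d\mu_j=n(a_l^2-a_l)+O(\e)+o(1).$$
Recall that $\int\varphi\,d\mu_j=\ell(\varphi)$ and $\varphi(p_0)=0$. By \eqref{rate}, the sum over $l$ of the left-hand sides is therefore $2A_j(1-\lambda_j^{-1})\ell(\varphi)+o(1)$, which tends to $0$ by \eqref{slow}. Letting $\e\to0$, we obtain
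$$a_0(1-a_0)=\sum_{l\ne0}a_l(a_l-1).$$
The right-hand side is a non-negative integer and the left-hand side is at most $\frac14$. So both vanish and $a_0$ is an integer, a contradiction.
\endproof


\section{Non-existence}

Here $n=4$, and we prove Theorem \ref{T4}. We write
$$E_g(u,v):=\int_M\Big(\Delta_gu\,\Delta_gv+\frac23R_g\langle\nabla u,\nabla v\rangle-2\mathrm{Ric}_g(\nabla u,\nabla v)\Big)dx .$$
Let $\mathcal B$ be the Bolza surface, that is, the double cover of $S^2\subset\R^3$ branched over the six points on the coordinate axes, with its metric of curvature $-1$. We use the following facts from \cite{Je,SU}: the first positive eigenvalue $\nu$ of $-\Delta$ on $\mathcal B$ lies in $(3.83,3.85)$ and has multiplicity three, and the next eigenvalue is larger than $5$.

\begin{lemma}\label{bolza}
There is an isometry $T$ of $\mathcal B$ of order four whose invariant $\nu$-eigenfunctions are the multiples of a single function $e$. Moreover $e(\mathcal B)=[-1,1]$, and $e$ attains its maximum at a single point, which is non-degenerate.
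\end{lemma}

\proof
Each hemisphere $\{\pm y_i>0\}$ lifts to a regular right-angled octagon. Let $e_i$ be the first Dirichlet eigenfunction of the octagon over $\{y_i>0\}$, with maximum $1$, extended by odd reflection. It is an eigenfunction on $\mathcal B$. The inradius $r_0$ of the octagon satisfies $\cosh r_0=\cos\frac\pi4/\sin\frac\pi8>1.8$. In polar coordinates, the test function $(\cosh r_0-\cosh r)^+$ has Rayleigh quotient $(\cosh r_0+2)/(\cosh r_0-1)<5$. So the eigenvalue of $e_i$ is $\nu$. Having different parities, $e_1,e_2,e_3$ form a basis of the eigenspace. Let $T$ be a lift of the rotation by $\pi$ about the third axis. It fixes $e:=e_3$ and changes the signs of $e_1$ and $e_2$.

Let $O$ be the center of the octagon $\{e>0\}$, let $V$ be a vertex, and let $S,S'$ be the midpoints of the adjacent sides. Derivatives of $e$ along Killing fields are annihilated by $\Delta+\nu$. This operator satisfies the maximum principle on the triangle $OSV$ and on the quadrilateral $OSVS'$, which are proper subdomains of the octagon.

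Orient the polar angle $\vartheta$ from $OS$ to $OV$. The function $e_\vartheta$ vanishes on $OS$ and $OV$ and is non-negative on $SV$, so it is non-negative in the triangle. Hence on $OS$ we have $e_{\vartheta\vartheta}\ge0$, so $(e_r\sinh r)_r<0$ and $e_r<0$ between $O$ and $S$.

Now let $X$ generate the translations along $OV$, directed towards $V$. Its tangential component along the geodesics $OS$ and $OS'$ is a positive constant, and it points outwards on $SV$ and $S'V$. So $Xe\le0$ on the boundary of the quadrilateral, and $Xe<0$ inside. Thus $O$ is the only critical point in the open octagon. By symmetry the Hessian at $O$ is $-\frac\nu2\,\mathrm{Id}$.
\endproof

\begin{lemma}\label{start}
There are closed four-manifolds $(M,g)$ with $\Lambda$ arbitrarily large, $P_g\ge0$ and $\cK=\mathrm{span}\{1,\psi\}$, such that:
\begin{itemize}
\item[(i)] $\psi(M)=[-1,1]$, and $\psi$ attains its maximum at a single point, which is non-degenerate;
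\item[(ii)] $\int_M\psi\,dx=\int_M\psi Q_g\,dx=0$;
\item[(iii)] the first variation of $E_g(\psi,\psi)$ with respect to $g$ is not zero.
\end{itemize}
\end{lemma}

\proof
Put $s:=\frac12+\frac34\nu\in(2,2+\sqrt3)$. Let $(\Sigma,g_\Sigma)$ be a closed surface of curvature $-s$, and let $\tilde\Sigma$ be a connected cyclic cover of degree four. Set $M:=(\tilde\Sigma\times\mathcal B)/\mathbb Z_4$, where the generator acts on $\mathcal B$ by $T$. The product metric has $Q=\frac13(4s-s^2-1)>0$, so $\Lambda\to\infty$ with the genus of $\Sigma$. On a product of eigenfunctions of $-\Delta$, with eigenvalues $\alpha$ on $\tilde\Sigma$ and $\beta$ on $\mathcal B$, the Paneitz operator acts as multiplication by
$$\alpha^2+2\alpha\beta+\tfrac23(s-2)\alpha+\beta(\beta-\nu).$$
So it is non-negative, and its kernel on $M$ is spanned by $1$ and $e$.

Replace $g_\Sigma$ by $\exp(2\delta\phi+2t)\,g_\Sigma$, where $\phi\in C^\infty(\Sigma)$, and let $\kappa$ be the new Gauss curvature. For a function $\xi$ on $\Sigma$ we have $P(\xi e)=(\mathcal P_{\delta,t}\,\xi)\,e$, where, in the new metric,
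$$\mathcal P_{\delta,t}\,\xi=(\nu-\Delta)^2\xi+\tfrac23\dv\big((2+\kappa)\nabla\xi\big)+\tfrac23(2\kappa+1)\nu\xi .$$
In particular
$$\mathcal P_{\delta,t}1=\tfrac43\nu(\kappa+s)=\tfrac43\nu\big(\delta(2s-\Delta_{g_\Sigma})\phi+2st\big)+O(\delta^2+t^2).$$
So the simple eigenvalue $0$ of $\mathcal P_{0,0}$ has non-zero derivative in $t$. Take a Morse function $\xi_1$ on $\Sigma$ with mean zero and a single global maximum point, and define $\phi$ by $\frac43\nu(2s-\Delta_{g_\Sigma})\phi=-\mathcal P_{0,0}\,\xi_1$. By the implicit function theorem there is $t(\delta)=O(\delta^2)$ such that $\mathcal P_{\delta,t(\delta)}$ annihilates a function $\xi=1+\delta\xi_1+O(\delta^2)$, the error being measured in $C^2$.

For small $\delta>0$ the positive eigenvalues of $P$ remain positive, and $\psi:=\xi e/\max\xi$ satisfies (i). Property (ii) holds because $Q$ is constant along the fibers $\mathcal B$, and (iii) holds for the variation of $t$.
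\endproof

\proof[Proof of Theorem \ref{T4}]
\textbf{Step 1. Moving the $Q$-curvature.} Fix $\Lambda_*\in I\setminus\Ls\N$. Take $(M,g)$ and $\psi$ from Lemma \ref{start}, with total $Q$-curvature $\Lambda_0>2\Lambda_*$, and put $\theta:=\Lambda_*/(\Lambda_0-\Lambda_*)\in(0,1)$. Let $h$ be a smooth symmetric tensor, compactly supported in the unit ball of $\R^4$ and small in $C^2$, such that $|dx|^2+h$ is not conformally flat. By the Chern--Gauss--Bonnet formula, the total $Q$-curvature of $|dx|^2+\alpha h$ is
$$-b(\alpha):=-\frac14\int_{\R^4}|W_{|dx|^2+\alpha h}|^2\,d\mathrm{vol},\qquad\alpha\in[0,1].$$
Choose $N$ with $Nb(1)>\Lambda_0$ and distinct points $z_1,\dots,z_N\in\{\psi=-\theta\}$, with normal coordinates $x^{(l)}$ at $z_l$. The first variation in Lemma \ref{start}(iii) is represented by a smooth tensor. So there is a variation $h_*$, vanishing near the $z_l$, with $c_*:=\frac d{dt}\big|_{t=0}E_{g+th_*}(\psi,\psi)\ne0$. For small $\e>0$ and $|t|$ consider
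$$\hat g:=g+th_*+\alpha\sum_{l=1}^Nh_{ij}\big(x^{(l)}/\e\big)\,dx^{(l)}_idx^{(l)}_j .$$
We have
$$|E_{\hat g}(u,v)-E_{g+th_*}(u,v)|\le C_1\|h\|_{C^2}[u]_\e[v]_\e,\qquad [u]_\e^2:=\sum_l\int_{B_\e(z_l)}\big(|\nabla^2u|^2+\e^{-2}|\nabla u|^2\big)dx .$$
Hardy's inequality, applied with cut-off functions having disjoint supports, gives $[u]_\e^2\le C_1\|\nabla^2u\|_{L^2}^2+C\|\nabla u\|_{L^2}^2$. Here $C_1$ does not depend on $h$ or $N$. So, if $h$ was chosen small enough,
\begin{equation}\label{gard}
E_{\hat g}(u,u)\ge\tfrac12\|\nabla^2u\|_{L^2}^2-C\|u\|_{L^2}^2 .
\end{equation}
Also $[v]_\e\to0$ as $\e\to0$ for each $v\in H^2$, because $\nabla v\in L^4$.

Consider the eigenvalues of $E_{\hat g}$ on functions of mean zero, with respect to the fixed scalar product of $L^2(g)$. As $\e\to0$ they converge to those of $E_{g+th_*}$, uniformly in $\alpha$ and $t$. Indeed, the upper bound follows from the min-max principle. For the lower bound, \eqref{gard} shows that the eigenfunctions subconverge to eigenfunctions, weakly in $H^2$ and smoothly away from the $z_l$.

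Hence, for small $\e$ and $|t|$, the second eigenvalue has a positive lower bound, and the first one is simple with $t$-derivative bounded away from zero. The first eigenvalue vanishes for a unique $t=t(\e,\alpha)$, which is continuous in $\alpha$ and tends to $0$ with $\e$. Call the resulting metric $g_\alpha$. Then $P_{g_\alpha}\ge0$, and its kernel is spanned by $1$ and $\psi_\alpha=\psi+\omega$, where $\omega$ is orthogonal to $1$ and $\psi$, and $\omega\to0$ smoothly away from the $z_l$.

We claim that $\omega\to0$ uniformly on $M$. Since $[\psi]_\e=O(\e)$, we have $|E_{g_\alpha}(\psi,v)|\le C(\e+|t|)\|v\|_{H^2}$. The form $E_{g_\alpha}$ is uniformly coercive on $\{1,\psi\}^\perp$, so $\|\omega\|_{H^2}\le C(\e+|t|)$. Then
$$0=E_{g_\alpha}(\psi+\omega,\psi)=c_*t+O(\e^2+t^2).$$
Thus $t=O(\e^2)$ and $\|\omega\|_{L^8}\le C\|\omega\|_{H^2}\le C\e$. Also $|P_{g_\alpha}\omega|=|P_{g_\alpha}\psi|\le C\e^{-3}$. Interior estimates on balls of radius $\e$ now give $|\omega|\le C\e^{1/2}$.

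In particular $\psi_\alpha$ has a single maximum point $p_\alpha$, which is non-degenerate. By scale invariance, the measure $Q_{g_\alpha}d\mathrm{vol}_{g_\alpha}$ on $B_\e(z_l)$ has bounded variation and total mass $-b(\alpha)+o(1)$. Therefore, as $\e\to0$, uniformly in $\alpha$,
$$\Lambda(g_\alpha)=\Lambda_0-Nb(\alpha)+o(1),$$
$$\Xi(\alpha):=\int_M(\max\psi_\alpha-\psi_\alpha)\,Q_{g_\alpha}\,d\mathrm{vol}_{g_\alpha}=\Lambda_0-(1+\theta)Nb(\alpha)+o(1).$$
So $\Xi(0)>0>\Xi(1)$, and at the first zero $\alpha_*$ of $\Xi$ we have $\Lambda(g_{\alpha_*})=\Lambda_*+o(1)$. We fix $\e$ so small that $\Lambda(g_{\alpha_*})\in I\setminus\Ls\N$.

\textbf{Step 2. The metrics $g_\alpha$ with $\alpha$ slightly less than $\alpha_*$.} For these $\Xi(\alpha)$ is small and positive, so \eqref{nec} holds. They are non-resonant. Indeed, if \eqref{wall} held with $\varphi=\psi_\alpha$, then $\Xi(\alpha)$ would be a sum of terms $\Ls(\max\psi_\alpha-\psi_\alpha(x_i))$, each of which is zero or bounded away from zero. If it held with $\varphi=-\psi_\alpha$, then $\Xi(\alpha)\ge\mathrm{dist}(\Lambda(g_\alpha),\Ls\mathbb Z)\osc\psi_\alpha$.

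Suppose that \eqref{eq} has solutions for a sequence $\alpha_j\uparrow\alpha_*$, and write them in the form \eqref{int}. Since $\Xi(\alpha_j)\to0$, we have
$$\mu_j\rightharpoonup\rho_*\,\delta_{p_{\alpha_*}},\qquad\rho_*:=\Lambda(g_{\alpha_*})/\Ls\in(1,\infty)\setminus\N .$$
By Proposition \ref{blow} and Remark \ref{vary}, we are in case (iii) and $p_{\alpha_*}$ is a maximum point of $\varphi$. So, up to an additive constant, the kernel component $\psi_j$ is a positive multiple of $\psi_{\alpha_j}$. In \eqref{loc}, centered at $p_{\alpha_j}$, we then have $X\cdot\nabla\psi_j\le0$ for small $r$. Letting $j\to\infty$ and then $r\to0$, we get $\rho_*-\rho_*^2\ge0$, which contradicts $\rho_*>1$.
\endproof


\end{document}
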